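\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\reals}{{}^{\omega}2}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^{\frown}}

\title[Sacks' theorem for transfinite machines]{The range of Sacks' theorem for transfinite Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a real that is computable from many oracles, by a Turing machine with tape length $\alpha$ and multiplicatively closed time bound $\beta\geq\alpha$, must be computable. For countable limit ordinals $\alpha$, this is always the case. For uncountable $\alpha$, and in particular for ordinal Turing machines ($OTM$s), it holds for sets of oracles of positive measure if and only if the random reals over $L$ do not form a null set. For $OTM$s with ordinal parameters, the oracles that compute a given nonconstructible real form a null set if and only if almost every real is random over $L$. The same results hold for Baire category and Cohen reals. We also construct a model with nonconstructible reals in which every real is $OTM$-computable without parameters from all oracles in a conull and comeager set. This answers several questions of Carl and Schlicht.
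\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sacks' theorem \cite{Sa} states that the oracles which compute a given noncomputable real form a null set. The proof is a majority vote: a machine can estimate the probability of each output without having access to the oracle. For a machine of transfinite running time, two difficulties appear. The probabilities have to be carried through limit times within the available space. Moreover, the set of oracles that yield a given output need not be measurable.

Carl and Schlicht \cite{CS1} showed that for ordinal Turing machines ($OTM$s), the analogue of Sacks' theorem is independent of $ZFC$. Without ordinal parameters, it fails in $L$, and it holds if almost all reals are random over $L[a]$ for every real $a$. The latter result also appears in \cite{LB}, in terms of $\Delta^1_2$ degrees, and the same hypothesis is used in the later work \cite{Ca}. With ordinal parameters, the version for sets of positive measure holds if there is a random real over every $L[a]$ \cite{CS1}, and it fails in a model of Judah and Shelah \cite{JS}. For $\alpha$-Turing machines, the measure version was proved in \cite{CS1} for unboundedly many countable admissible $\alpha$. The case of infinite time Turing machines ($ITTM$s) was settled in \cite{CS2}. That proof combines Welch's $\lambda$-$\zeta$-$\Sigma$ theorem with a theory of random forcing over admissible sets, which also applies to $\alpha$-Turing machines for countable admissible $\alpha$.

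We replace these sufficient conditions by an exact one, and we do so for machines with separate bounds $\alpha\leq\beta$ on space and time. If $\alpha$ is countable, Sacks' theorem holds outright (Theorem \ref{countable}). No admissibility is needed, since we simulate the randomized computation step by step on a tape of the same length. If $\alpha$ is uncountable, then computability with positive probability implies computability if and only if the set of random reals over $L$ is not null (Theorem \ref{exact}). Relativized to all reals, this principle is equivalent to the measurability of all $\mathbf{\Delta}^1_2$ sets.

For $OTM$s with ordinal parameters, we show that the cone above any given nonconstructible real is null if and only if almost every real is random over $L$ (Theorem \ref{cones}). We then construct a model in which a nonconstructible real is computable from almost all oracles by one program without parameters (Theorem \ref{model}), and we determine all implications between the principles with and without parameters (Corollary \ref{combinations}). Everything is proved for both measure and category. Together, the results answer the questions in \cite[Sections 2.2 and 2.3]{CS1} and the question on $(\alpha,\beta)$-machines in \cite[Section 6]{CS1}.

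\section{$(\alpha,\beta)$-Turing machines}

Throughout, \emph{small} means either null or meager, so that each statement has two readings. \emph{Almost all} and \emph{co-small} refer to the complement of a small set. A set of reals, i.e. a subset of $\reals$, is \emph{positive} if it has a Borel subset that is not small. A real is \emph{generic} over an inner model if it avoids all small Borel sets coded in that model. Thus generic means random or Cohen, respectively. Let $\Gen(a)$ be the set of reals generic over $L[a]$. We write $\mu$ for Lebesgue measure and $[s]$ for the basic open set given by $s\in{}^{<\omega}2$. Let $\BB$ be the complete c.c.c. Boolean algebra of Borel sets modulo small sets, and let $\dot y$ be the $\BB$-name for the generic real. For standard facts on random and Cohen forcing, see \cite{BJ}.

We fix $\alpha\leq\beta$, where $\alpha$ is a limit ordinal or $\infty$, and $\beta>\omega$ is closed under ordinal multiplication or is $\infty$. An \emph{$(\alpha,\beta)$-machine} has finitely many tapes of length $\alpha$, each with its own head, and runs for fewer than $\beta$ steps. As in \cite{Ko,KS}, the cell contents, head positions and state at a limit time are the inferior limits of their earlier values. A head is reset to $0$ if it reaches $\alpha$ or moves left from a limit cell. The oracle is written on the first $\omega$ cells of a tape, and ordinal parameters, if allowed, are finitely many marked cells. The assumption $\alpha\leq\beta$ is no restriction, since cell $\xi$ cannot be reached before time $\xi$. The pairs $(\omega,\infty)$, $(\alpha,\alpha)$ and $(\infty,\infty)$ give computability by $ITTM$s, $\alpha$-Turing machines and $OTM$s.

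\begin{defini}
A real $x$ is \emph{$(\alpha,\beta)$-computable from $y$} if there is a program $P$ such that for every $n$, $P^y(n)$ halts before time $\beta$ with output $x(n)$. The \emph{cone} above $x$ relative to a real $a$ is
$$\Up(x,a)=\{y\in\reals\mid x \text{ is $(\alpha,\beta)$-computable from } a\oplus y\}.$$
Ordinal parameters are allowed only where we say so.
\end{defini}

Cones are invariant under finite changes. By the zero-one laws, a cone is therefore positive if and only if it is co-small.

We want to run a program on the oracle $\dot y$, storing an element of $\BB$ in place of each bit. At a limit time $\lambda$, this requires us to find
$$\liminf_{t<\lambda}b_t=\bigvee_{\gamma<\lambda}\ \bigwedge_{\gamma\leq t<\lambda}b_t,$$
although there may be no room to record the sequence $(b_t)_{t<\lambda}$. The next lemma shows that countably many running meets carry enough information.

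A \emph{test} is a set of the form $\{b\in\BB\mid\mu(b)\geq q\}$ for a rational $q\in(0,1]$ in the case of measure, and of the form $\{b\in\BB\mid b\geq[s]\}$ in the case of category. Each test contains $1$, omits $0$, is upwards closed, and is closed under meets of decreasing sequences of any length. Given a sequence $(b_t)$ in $\BB$ and a test $T$, define the \emph{register} $r^T$ by $r^T_0=0$,
$$r^T_{t+1}=\begin{cases}1&\text{if } r^T_t=0,\\ r^T_t\wedge b_t&\text{if } r^T_t\wedge b_t\in T,\\ 0&\text{otherwise,}\end{cases}$$
and $r^T_\lambda=\liminf_{t<\lambda}r^T_t$ at limits.

\begin{lemma}\label{registers}
Suppose that $\lambda$ is a limit ordinal.
\begin{enumerate}
\item Below $\lambda$, each register is cofinally often $0$ or eventually decreasing.
\item $\liminf_{t<\lambda}b_t=\bigvee_T r^T_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_\gamma=\bigwedge_{\gamma\leq t<\lambda}b_t$ and $d=\bigvee_{\gamma<\lambda}d_\gamma$. If $r^T_t=0$ cofinally often, then $r^T_\lambda=0$. Otherwise there is some $\gamma<\lambda$ with $r^T_t\neq0$ for all $t\in[\gamma,\lambda)$. By induction, we then have
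$$r^T_u=r^T_\gamma\wedge\bigwedge_{\gamma\leq t<u}b_t\in T\qquad\text{for }\gamma<u\leq\lambda.$$
This proves the first claim and shows that $r:=\bigvee_Tr^T_\lambda\leq d$.

Now suppose that $d_\gamma\in T$. If $r^T_t=0$ for some $t\in[\gamma,\lambda)$, then by induction $r^T_u=\bigwedge_{t<v<u}b_v\geq d_\gamma$ for all $u\in(t,\lambda)$. So $r^T$ is eventually nonzero, and hence $r^T_\lambda\in T$. Thus $r$ belongs to every test that contains some $d_\gamma$. For measure, this gives $\mu(r)\geq\sup_\gamma\mu(d_\gamma)=\mu(d)$. For category, it gives $r\geq[s]$ whenever $[s]\leq d_\gamma$ for some $\gamma$. In both cases $r=d$.
\end{proof}

We store $b\in\BB$ as a real, its \emph{code}. In the two cases, the code is
$$\{(s,q)\mid q\in\mathbb{Q},\ 0<q\leq\mu(b\wedge[s])\}\qquad\text{or}\qquad\{s\mid [s]\leq b\}.$$
The code of $0$ is empty, and the code of the meet of a decreasing sequence is the intersection of the codes. Complements and binary meets are arithmetical operations on codes. For category, note that $[s]\leq\neg b$ if and only if no $u\supseteq s$ satisfies $[u]\leq b$. For measure, the Lebesgue density theorem and bounded convergence yield
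$$\mu(b\wedge c\wedge[s])=\lim_{m\to\infty}\ \sum_{u\supseteq s,\ |u|=m}2^m\mu(b\wedge[u])\,\mu(c\wedge[u]).$$
Any fixed arithmetical operation on reals can be performed on $\omega$ cells in at most $\omega^k$ steps, for some $k\in\omega$ (cf. \cite{HL}).

We describe a configuration of a machine by the following \emph{bits}: the cell contents, the truth values of ``the position of the head is $>\xi$'' for each head and cell $\xi$, and the truth values of ``the state is $>m$''. At a limit time, one takes the inferior limit of every bit and then resets each head all of whose bits are $1$. We let a halted machine keep its configuration. For a fixed program $P$, real $a$ and input $n$, let $b_t(i)\in\BB$ be the Boolean value of the statement that bit $i$ of $P^{a\oplus\dot y}(n)$ is $1$ at time $t$.

\begin{lemma}\label{simulation}
For every program $P$, there are a program $Q$ and some $k\in\omega$ with the following property. Suppose that $\delta\leq\alpha$ is a limit ordinal, which is marked on a tape if $\delta<\alpha$, and that $P$ is run on tapes of length $\delta$. Then $Q^a(n)$ works in stages of at most $\delta^k$ steps each, and in stage $t$ it produces the codes of all $b_t(i)$.
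\end{lemma}

\begin{proof}
For each bit $i$, the program stores the code of $b_t(i)$ and the codes of all registers $r^T_t(i)$ of the sequence $(b_t(i))_t$. These are countably many reals per cell. Using a pairing function on $\omega$, the data for a block $[\omega\xi,\omega\xi+\omega)$ of cells of $P$ are kept in the same block of cells of $Q$.

In a \emph{sweep}, $Q$ visits the blocks below $\delta$ in order. It copies each block to a scratch tape, applies an arithmetical operation and writes the result back. If $\delta=\alpha$, the end of the sweep is recognized by the return of the head to cell $0$. During a sweep, $Q$ can form the running meet of a sequence of stored elements of $\BB$, one element at a time. The code of this meet only loses elements, so the limit rule keeps it correct. Joins are obtained by complementation. As usual, loops are arranged so that after a limit number of iterations, the machine is at the start of the relevant loop, where it clears the scratch space of that loop. The length of a sweep is bounded by a finite power of $\delta$.

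The codes of the $b_0(i)$ are easily written, since these values are $0$, $1$ or of the form $\{y\mid y(m)=1\}$.

For a successor stage, consider one tape of $P$. Let $c_\xi$ be the Boolean value of the content of cell $\xi$, and $h_\xi$ that of the corresponding head bit. The head is at $\xi$ with value $e_\xi=\neg h_\xi\wedge\bigwedge_{\eta<\xi}h_\eta$. It reads $1$ with value $\bigvee_\xi(e_\xi\wedge c_\xi)$, and it is on a limit cell with value $\bigvee_{\xi\text{ limit}}e_\xi$. Each new bit at $\xi$ is a fixed finite Boolean combination of these values, the state bits and $c_\xi,h_\xi,h_{\xi+1}$, taken over all tapes. The new state bits are found in the same way. So finitely many sweeps suffice. The registers are updated once in each successor stage, by overwriting each cell with its new value.

At a limit stage $\lambda$, the cells of a register therefore hold the inferior limit of its earlier codes. By Lemma \ref{registers}(1), this is the code of $r^T_\lambda(i)$. By Lemma \ref{registers}(2), one sweep now yields $\liminf_{t<\lambda}b_t(i)$ for all $i$. Finally, $Q$ resets the heads by replacing each $h_\xi$ with $h_\xi\wedge\neg\bigwedge_{\eta<\delta}h_\eta$.
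\end{proof}

Let $H_P(n,j)$ be the Boolean value of the statement that $P^{a\oplus\dot y}(n)$, run on tapes of length $\alpha$, halts before time $\beta$ with output $j$. We use the same notation for a Borel set representing this value.

\begin{prop}\label{vote}
If $\bigwedge_nH_P(n,x(n))\neq0$, then $x$ is $(\alpha,\beta)$-computable from $a$.
\end{prop}

\begin{proof}
Let $p$ denote this meet. For measure, fix $s$ with $\mu(p\wedge[s])>\frac12\mu([s])$, and say that $b\in\BB$ \emph{wins} if $\mu(b\wedge[s])>\frac12\mu([s])$. For category, fix $s$ with $[s]\leq p$, and say that $b$ \emph{wins} if $b\wedge[s]\neq0$. Winning is an arithmetical property of the code.

Let $H_t(n,j)$ be the Boolean value of having halted by time $t$ with output $j$. For $t<\beta$, these values increase to $H_P(n,j)$. Hence $H_t(n,x(n))$ wins for some $t<\beta$. On the other hand, $H_t(n,1-x(n))$ is disjoint from $p$ and never wins. So it suffices to search for a winner.

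If $\alpha<\beta$, we apply Lemma \ref{simulation} with $\delta=\alpha$ and check for a winner after each stage. For a suitable $k$, stage $t$ is completed by time $\alpha^k\cdot(t+1)<\beta$. If $\alpha=\beta$, we run the first $\delta$ stages of the simulation for each limit ordinal $\delta<\alpha$ in turn. Before time $\delta$, shortening the tapes to $\delta$ does not affect $P$. The round for $\delta$ ends at a time bounded by a finite power of $\delta$, and hence before $\beta$.
\end{proof}

It remains to compare Boolean values with actual oracles. This is the only point where the cardinality of $\alpha$ matters.

\begin{lemma}\label{truth}
The equivalence
$$y\in H_P(n,j)\iff P^{a\oplus y}(n)\text{ halts before time $\beta$ with output }j$$
holds for almost all $y\in\Gen(a)$. If $\alpha$ is countable, it holds for almost all $y$.
\end{lemma}

\begin{proof}
Let $H'$ be a Borel set coded in $L[a]$ that represents the corresponding Boolean value of $L[a]$. Computations are absolute. So by the forcing theorem, the equivalence holds with $H'$ for all reals generic over $L[a]$, both in $V$ and in $V^{\BB}$. Applying this to $\dot y$ shows that $H'$ and $H_P(n,j)$ differ by a small set. This proves the first claim.

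Suppose that $\alpha$ is countable, and let $P$ run without a time bound. There are countably many bits. By induction on $t<\omega_1$, the set of oracles for which bit $i$ is $1$ at time $t$ is Borel and represents $b_t(i)$. By the c.c.c., there is some $\gamma_0<\omega_1$ such that for all $i$, the meet $d(i)=\bigwedge_{\gamma\leq t<\omega_1}b_t(i)$ does not depend on $\gamma\in[\gamma_0,\omega_1)$. Again by the c.c.c., for each such $\gamma$ there is a countable $\gamma'>\gamma$ with $\bigwedge_{\gamma\leq t<\gamma'}b_t(i)=d(i)$ for all $i$. Take countable limit ordinals $\theta>\zeta>\gamma_0$ closed under $\gamma\mapsto\gamma'$. Then for all $i$,
$$\liminf_{t<\zeta}b_t(i)=\liminf_{t<\theta}b_t(i)=\bigwedge_{\zeta\leq t<\theta}b_t(i).$$
The same equations hold for the bits of the computation with oracle $\dot y$, and with almost every oracle $y$. Such a computation has the same configuration at $\zeta$ and $\theta$, and it returns to this configuration after any limit number of repetitions of the interval $[\zeta,\theta)$. So it halts before $\beta$ if and only if it halts before the countable ordinal $\min(\beta,\theta)$. The second claim follows.
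\end{proof}

\begin{thm}\label{countable}
Suppose that $x$ is not $(\alpha,\beta)$-computable from $a$.
\begin{enumerate}
\item $\Up(x,a)\cap\Gen(a)$ is small.
\item If $\alpha$ is countable, then $\Up(x,a)$ is small.
\end{enumerate}
The second claim also holds for computability with ordinal parameters.
\end{thm}

\begin{proof}
By Proposition \ref{vote}, $\bigcap_nH_P(n,x(n))$ is small for each of the countably many programs $P$. Now apply Lemma \ref{truth}. If $P$ has ordinal parameters, we give the same parameters to the simulation. For countable $\alpha$, there are only countably many choices of parameters.
\end{proof}

\section{Ordinal Turing machines}

We now assume that $\alpha$ is uncountable. The main case is that of $OTM$s, where $\alpha=\beta=\infty$. We use the following facts about $OTM$s (see \cite[Section 2]{CS1}). Halting computations with a real oracle and no parameters have countable length. An $OTM$ with oracle $y$ can enumerate $L[y]$ in its canonical order. The reals computable from $y$ are the $\Delta^1_2(y)$ reals, and those computable from $y$ with ordinal parameters are the reals in $L[y]$.

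\subsection{Computations without parameters}

Since cones need not be measurable, Sacks' theorem now has two forms. For $OTM$s and measure, the first is the principle $Z(a)$ of \cite{CS1}.

\begin{defini}
$Z(a)$ states that $\Up(x,a)$ is not positive whenever $x$ is not $(\alpha,\beta)$-computable from $a$. $Z^+(a)$ states that all these cones are small.
\end{defini}

The failure of an oracle to be generic can be used as a clock. This idea is close to the result recorded in \cite{LB} that a real is random over $L$ if and only if it is $\Delta^1_2$-random and preserves the ordinal $\delta^1_2$.

\begin{lemma}\label{clock}
If $x\in L[a]$, then almost every $y\notin\Gen(a)$ belongs to $\Up(x,a)$.
\end{lemma}

\begin{proof}
We use codes for null $G_\delta$ sets or meager $F_\sigma$ sets, respectively, so that being a code and membership in the coded set are arithmetical. Given $a$ and $y\notin\Gen(a)$, an $OTM$ finds the first such code $c\in L[a]$ of a set containing $y$. It then finds the first real $e\in L[a]$ whose columns list all reals preceding $c$. Only countably many codes precede or equal $x$. If $y$ lies in none of the corresponding small sets, then $x$ precedes $c$ and is a column of $e$. So $x$ is $OTM$-computable from $a\oplus y$. The computation has countable length and is thus an $(\alpha,\beta)$-computation.
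\end{proof}

\begin{thm}\label{exact}
Suppose that $\alpha$ is uncountable and $a$ is a real.
\begin{enumerate}
\item $Z(a)$ holds if and only if $\Gen(a)$ is not small.
\item $Z^+(a)$ holds if and only if $\Gen(a)$ is co-small.
\end{enumerate}
\end{thm}

\begin{proof}
The implications from right to left follow from Theorem \ref{countable}(1), since positive cones are co-small. For the converses, suppose that $\Gen(a)$ is not co-small. Then $L[a]$ has uncountably many reals, so some $x\in L[a]$ is not $(\alpha,\beta)$-computable from $a$. By Lemma \ref{clock}, $\Up(x,a)$ is not small, and it is co-small if $\Gen(a)$ is small.
\end{proof}

\subsection{Computations with real parameters}

Let $Z$ and $Z^+$ state that $Z(a)$ and $Z^+(a)$, respectively, hold for all reals $a$. Call a set \emph{regular} if it differs from a Borel set by a small set. By theorems of Judah--Shelah and Solovay, all $\mathbf{\Delta}^1_2$ sets are regular if and only if every $\Gen(a)$ is nonempty, and all $\mathbf{\Sigma}^1_2$ sets are regular if and only if every $\Gen(a)$ is co-small \cite[Chapter 9]{BJ}.

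\begin{corollary}\label{boldface}
\begin{enumerate}
\item $Z$ holds if and only if all $\mathbf{\Delta}^1_2$ sets are regular.
\item $Z^+$ holds if and only if all $\mathbf{\Sigma}^1_2$ sets are regular.
\item If $r$ is generic over $L$, then $Z(0)$ holds and $Z$ fails in $L[r]$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Gen(a)$ is contained in a small Borel set with code $c$, then $\Gen(a\oplus c)$ is empty. So the first two claims follow from Theorem \ref{exact}. In $L[r]$, the set $\reals\cap L$ is not small, since random forcing preserves outer measure and Cohen forcing preserves nonmeager sets. Its translate by $r$ is contained in $\Gen(0)$, while $\Gen(r)$ is empty.
\end{proof}

Thus all three questions in \cite[Section 2.2]{CS1} have positive answers: $Z(0)$ is consistent with $\neg Z$, it can hold in $L[r]$ for a real $r$, and $Z$ implies that there are random reals over $L$.

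\subsection{Computations with ordinal parameters}

For $OTM$s with ordinal parameters, the cones are
$$\Up_L(x,a)=\{y\in\reals\mid x\in L[a,y]\}.$$
Let $Z_L(a)$ state that $\Up_L(x,a)$ is not positive for any real $x\notin L[a]$. We begin with a well known fact.

\begin{lemma}\label{pairs}
If the pair $(y,z)$ is generic over $L[a]$, then every real $x\in L[a,y]\cap L[a,z]$ is in $L[a]$.
\end{lemma}

\begin{proof}
Write $x=f(z)$ for a Borel function $f$ coded in $L[a]$. The set $f^{-1}(x)$ is coded in $L[a,y]$ and contains $z$, so it is not small. Hence it has relative measure $>\frac12$, or is comeager, in some $[s]$. This defines $x$ from $f$ and $s$ in $L[a]$.
\end{proof}

To show that a single small cone yields many generic reals, we code $x$ into oracles that are not generic. For category, we use the following standard fact \cite[Theorem 2.2.4]{BJ}. For every meager set $M$, there are a real $w$ and a partition $(I_n)$ of $\omega$ into finite intervals such that no element of $M$ agrees with $w$ on infinitely many $I_n$.

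\begin{lemma}\label{catcoding}
If $\Up_L(x,a)$ is meager for some $x$, then the Cohen reals over $L[a]$ form a comeager set.
\end{lemma}

\begin{proof}
Choose $w$ and $(I_n)$ as above for $\Up_L(x,a)$. The set $A$ of reals that agree with $w$ on infinitely many $I_n$ is comeager. Suppose that some $y\in A$ is not Cohen over $L[a]$. Then there are a real $v$ and an interval partition $(J_k)$ in $L[a]$ such that $y$ agrees with $v$ on only finitely many $J_k$.

Choose $k_0<k_1<\cdots$ with $k_i\equiv x(i)\pmod 2$ such that between $J_{k_i}$ and $J_{k_{i+1}}$, there is an interval $I_n$ on which $y$ agrees with $w$. Let $y'$ equal $v$ on $\bigcup_iJ_{k_i}$ and $y$ elsewhere. Then $y'\in A$. The set of $k$ such that $y'$ agrees with $v$ on $J_k$ differs only finitely from $\{k_i\mid i\in\omega\}$. So $x\in L[a,y']$, although $A$ is disjoint from $\Up_L(x,a)$.
\end{proof}

The proof for measure adapts Bartoszy\'nski's method of passing from a closed set of positive measure to slaloms via independent sets \cite{Ba}. The additional task is to keep false information out of the oracle.

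\begin{lemma}\label{meascoding}
If $\Up_L(x,a)$ is null for some $x$, then the random reals over $L[a]$ form a conull set.
\end{lemma}

\begin{proof}
Fix a closed set $K$ of positive measure that is disjoint from $\Up_L(x,a)$. Take a computable family of pairwise disjoint sets $J(n,m,\sigma)\subseteq\omega$ of size $2n$, where $n\geq1$, $m\in\omega$ and $\sigma\in{}^n2$. Let $E(n,m,\sigma)$ be the set of reals that vanish on $J(n,m,\sigma)$. These sets are independent, and $E(n,m,\sigma)$ has measure $p_n=4^{-n}$. For a clopen set $D$ with $\kappa_D:=\mu(K\cap D)>0$, let
$$S_D(n)=\{m\mid\mu(K\cap D\cap E(n,m,x\res n))<p_n\kappa_D/2\}.$$
For fixed $n$, the functions $(1_{E(n,m,x\res n)}-p_n)/\sqrt{p_n(1-p_n)}$ are orthonormal. If $m\in S_D(n)$, the squared inner product of the $m$th function with $1_{K\cap D}$ is at least $p_n\kappa_D^2/4$. So Bessel's inequality gives $|S_D(n)|\leq4^{n+1}/\kappa_D$.

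We claim that for every $g\in{}^\omega\omega\cap L[a]$, there is some $D$ with $g(n)\in S_D(n)$ for all but finitely many $n$. Suppose that $g$ is a counterexample. Let
$$F_n=\bigcup\{E(n,g(n),\sigma)\mid\sigma\in{}^n2,\ \sigma\neq x\res n\},$$
so that $\mu(F_n)\leq2^{-n}$. We construct decreasing clopen sets $D_j$ and increasing numbers $n_j$ with $\kappa_{D_j}>2^{2-n_j}$. Let $D_0=\reals$ and let $n_0$ be sufficiently large. Given $D_j$ and $n_j$, pick $n\geq n_j$ with $g(n)\notin S_{D_j}(n)$. Let $E=E(n,g(n),x\res n)$ and $F=\bigcup_{k\geq n_j}F_k$. Since $E$ and $F$ are independent,
$$\mu(K\cap D_j\cap E)\geq p_n\kappa_{D_j}/2>p_n2^{1-n_j}\geq\mu(E\cap F).$$
Hence there is some $n_{j+1}>n$ with $\mu((K\cap D_j\cap E)\setminus F)>2^{2-n_{j+1}}$. Let
$$D_{j+1}=(D_j\cap E)\setminus\bigcup_{n_j\leq k<n_{j+1}}F_k.$$
By compactness, there is some $y\in K\cap\bigcap_jD_j$. Then $x$ is the union of all $\sigma$ of length $n\geq n_0$ with $y\in E(n,g(n),\sigma)$. So $x\in L[a,y]$, which contradicts the choice of $K$ and proves the claim.

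Let $(U_m)$ be a computable list of the clopen sets. Every null set coded in $L[a]$ is contained in $\limsup_nU_{g(n)}$ for some $g\in L[a]$ with $\mu(U_{g(n)})\leq8^{-n}$ for all $n$. By the claim, it is contained in one of the countably many sets
$$\limsup_n\ \bigcup\{U_m\mid m\in S_D(n),\ \mu(U_m)\leq8^{-n}\}.$$
These are null by the Borel--Cantelli lemma.
\end{proof}

\begin{thm}\label{cones}
Suppose that $a$ and $x\notin L[a]$ are reals.
\begin{enumerate}
\item $\Up_L(x,a)$ is small if and only if $\Gen(a)$ is co-small.
\item If $\Gen(a)$ is not small, then $\Up_L(x,a)$ is not positive.
\end{enumerate}
In particular, $Z(a)$ implies $Z_L(a)$.
\end{thm}

\begin{proof}
Let $A=\Up_L(x,a)$. By Lemma \ref{pairs}, $y\oplus z\notin\Gen(a)$ for all $y,z\in A$. If $A$ is positive, then it is co-small, so $\Gen(a)$ is small. This proves the second claim.

Suppose that $\Gen(a)$ is co-small. By the theorems of Fubini and Kuratowski--Ulam, almost every $y$ has the property that $y\oplus z\in\Gen(a)$ for almost all $z$. If $A$ contains no such $y$, then $A$ is small. If it contains one, then almost all $z$ lie outside $A$, so $A$ is again small. The converse is given by Lemmas \ref{catcoding} and \ref{meascoding}.
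\end{proof}

The implication from $Z(0)$ to $Z_L(0)$ cannot be reversed, since $Z_L(0)$ holds trivially in $L$. We now show that it cannot be reversed even if $\reals\cap L$ is small.

For the rest of this subsection, let $V$ be the extension of $L$ by $\omega_1$ Cohen reals in the case of measure, and by the measure algebra adding $\omega_1$ random reals in the case of category. We use \emph{dual generic} for Cohen in the first case and for random in the second. Every real lies in $L[r]$ for some dual generic $r$ over $L$, and there are dual generics over $L[a]$ for every real $a$.

Let $(D_k)\in L$ be a sequence of sets, all equal to $\omega$ in the Cohen case, and finite of size at least $2$ in the random case. Finite sets carry the uniform measure. For $\rho\in\prod_{u\in{}^{<\omega}2}D_{|u|}$ and $e\in\reals$, let $\rho[e]=(\rho(e\res k))_{k\in\omega}$.

\begin{lemma}\label{hiding}
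Suppose that $r\in\prod_kD_k$ is dual generic over $L$ and $x\in L[r]\setminus L$ is a real. Then there are $\rho$ and $e$ with $\rho[e]=r$ and $x\notin L[\rho]$.
\end{lemma}

\begin{proof}
Take a dual generic pair $(\rho',e)$ over $L[r]$. Exchanging $r$ with the values of $\rho'$ along $e$ is a measure preserving homeomorphism of the space of triples $(r,\rho',e)$. It yields a dual generic pair $(\rho,e)$ over $L$ with $\rho[e]=r$.

Write $x=f(r)$ for a Borel function $f$ coded in $L$, and suppose that $x\in L[\rho]$. Then the Borel set $E=\{e'\mid f(\rho[e'])=x\}$ is coded in $L[\rho]$. It contains $e$, so it is nonmeager in the Cohen case and has positive measure in the random case. Hence $E\times E$ contains a dual generic pair $(e_0,e_1)$ over $L[\rho]$. Then $e_0\neq e_1$, and $\rho$ is dual generic over $L[e_0,e_1]$. Suitable tails of $\rho[e_0]$ and $\rho[e_1]$ use disjoint sets of coordinates of $\rho$, so they form a dual generic pair over $L$. Since $x$ is constructible from each of them, this contradicts Lemma \ref{pairs}.
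\end{proof}

\begin{thm}\label{dual}
In the above model, $\reals\cap L$ is small and $\Gen(0)$ is empty, but $Z_L(0)$ holds.
\end{thm}

\begin{proof}
The first two claims are standard properties of Cohen and random forcing \cite[Chapter 3]{BJ}. Suppose that $x\notin L$ and that $A=\Up_L(x,0)$ is co-small. For a contradiction, it suffices to find $\rho$ as in Lemma \ref{hiding} such that $A\cap L[\rho]\neq\emptyset$.

We first consider measure. Take an open set $U\supseteq\reals\setminus A$ with $\mu(U)<\frac12$, and a Cohen real $c\in{}^\omega\omega$ over $L$ such that $x$ and a code for $U$ are in $L[c]$. Let $\dot U$ be a name for $U$ that is forced to be open and of measure $<\frac12$. For $p\in{}^{<\omega}\omega$, let $U_p$ be the union of the basic open sets which $p$ forces to be contained in $\dot U$. Then $\mu(U_p)\leq\frac12$, and the sets
$$O_k=\{p\mid\mu(U_q\setminus U_p)\leq8^{-k-1}\text{ for all }q\supseteq p\}$$
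are open dense. Fix $p_\emptyset\subseteq c$ in $O_0$. In $L$, choose $p_\sigma\in O_{|\sigma|}$ for $\sigma\in{}^{<\omega}\omega$ such that $(p_{\sigma\conc m})_{m\in\omega}$ is a maximal antichain below $p_\sigma$. These conditions are dense below $p_\emptyset$, so $c=\bigcup_kp_{r\res k}$ for a Cohen real $r$ over $L$.

Apply Lemma \ref{hiding} to $r$ and $x$. The tree $\Theta=\{\rho[e']\res k\mid e'\in\reals,\ k\in\omega\}$ is in $L[\rho]$ and has at most $2^k$ nodes of length $k+1$. Hence the open set $\bigcup_{\sigma\in\Theta}U_{p_\sigma}$ has measure at most $\frac12+\sum_k2^k8^{-k-1}<1$. It contains $U$ and is coded in $L[\rho]$. So its complement contains an element of $A\cap L[\rho]$.

We now consider category. There are a real $w$ and an interval partition such that $A$ contains all reals that agree with $w$ on infinitely many intervals. Since random forcing is ${}^\omega\omega$-bounding, we can take the partition in $L$. Index it in $L$ as $(I_u)_{u\in{}^{<\omega}2}$, and let $W_k=\bigcup_{|u|=k}I_u$. Take a random real $r$ over $L$ with $x,w\in L[r]$. Write $w=f(r)$ for a Borel function $f$ coded in $L$. In $L$, choose $0=n_0<n_1<\cdots$ and functions $g_k$ such that $f(v)\res W_k=g_k(v\res n_{k+1})$ for all $v$ outside a set of measure at most $2^{-k}$. By the Borel--Cantelli lemma, $w\res W_k=g_k(r\res n_{k+1})$ for all large $k$.

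We regard $r$ as an element of $\prod_kD_k$, where $D_k={}^{[n_k,n_{k+1})}2$, and apply Lemma \ref{hiding}. Define $y\in L[\rho]$ by
$$y\res I_u=g_{|u|}\Big(\bigcup_{v\subseteq u}\rho(v)\Big)\res I_u.$$
Then $y$ agrees with $w$ on $I_{e\res k}$ for all large $k$, so $y\in A$.
\end{proof}

\subsection{Computing nonconstructible reals}

It was asked in \cite[Section 2.3]{CS1} whether a nonconstructible real can be $OTM$-computable without parameters from all oracles in a set of measure $1$. In a minimal extension of $L$, the generic real can be recovered from a new real $y$ once a name for $y$ is known. A machine without parameters has to search for this name. We will arrange that for almost all $y$, the search cannot return a wrong answer.

We use Laver forcing with a separate ultrafilter at each node, an idea from \cite{JS}. As in Jensen's construction of a definable minimal real \cite{Je}, the forcing is built by a definable recursion in $L$. The ultrafilters live on families of clopen sets of the kind considered by Solecki \cite{So}.

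Let $\Omega_n$ be the countable set of clopen subsets of $\reals$ of measure at most $2^{-n-1}$. A family $B\subseteq\Omega_n$ is a \emph{$k$-cover} if every set of at most $k$ reals is contained in a member of $B$. It is an \emph{$\omega$-cover} if it is a $k$-cover for all $k$. We say that $\psi\colon\Omega_n\to\reals$ \emph{converges to $v$ on $B$} if each neighbourhood of $v$ contains $\psi(C)$ for all but finitely many $C\in B$. We write $\subseteq^*$ for inclusion up to a finite set.

\begin{lemma}\label{covers}
\begin{enumerate}
\item $\Omega_n$ is an $\omega$-cover and no finite family is. If $B_0\cup B_1$ is an $\omega$-cover, then so is $B_0$ or $B_1$.
\item If $B$ is an $\omega$-cover and $F\subseteq\reals$ is finite, then $\{C\in B\mid F\subseteq C\}$ is an $\omega$-cover.
\item Every $k$-cover contains a finite $k$-cover.
\item Every countable $\subseteq^*$-decreasing sequence of $\omega$-covers has a $\subseteq^*$-lower bound that is an $\omega$-cover.
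\item Given $\psi\colon\Omega_n\to\reals$, every $\omega$-cover contains an $\omega$-cover on which $\psi$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite set has clopen neighbourhoods of arbitrarily small measure. A finite family fails to be an $\omega$-cover, since we can pick a point outside each member. The rest of (1) and (2) follows by taking unions of finite sets. Claim (3) holds since the open sets $C^k$ cover the compact space $(\reals)^k$. For (4), we can assume that the sequence has length $\omega$ and is $\subseteq$-decreasing, by (1). Pick a finite $k$-cover inside its $k$th term and take the union. For (5), use (1) to make the bits of $\psi$ constant one after another, and apply (4).
\end{proof}

A \emph{branch} is an element of $\prod_n\Omega_n$, and a \emph{node} is a finite initial segment of a branch. We identify branches with reals in a computable way. For a branch $z$, let
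$$A_z=\{y\in\reals\mid y\notin z(n)\text{ for infinitely many }n\}.$$
This is a $G_\delta$ set of measure $1$, so it is also comeager.

\begin{defini}
\begin{enumerate}
\item A \emph{system} $B$ assigns an $\omega$-cover $B_s\subseteq\Omega_{|s|}$ to each node $s$. A branch $z$ \emph{follows} $B$ if $z(n)\in B_{z\res n}$ for all but finitely many $n$.
\item A \emph{labelling} $\varphi$ assigns a real to each node. For a branch $z$, let $\varphi(z)=\lim_n\varphi(z\res n)$ if this limit exists.
\item The pair $(\varphi,B)$ is \emph{coherent} if for every node $s$, the map $C\mapsto\varphi(s\conc C)$ converges to $\varphi(s)$ on $B_s$.
\end{enumerate}
\end{defini}

\begin{lemma}\label{free}
Suppose that $(\varphi,D)$ is coherent. Then there is a system $B$, with $B_s\subseteq D_s$ for all $s$, such that the following holds in every outer model. If $z\neq z'$ both follow $B$, then $\varphi(z')$ exists and $\varphi(z')\notin A_z$.
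\end{lemma}

\begin{proof}
Let $(t_k)_{k\in\omega}$ be a computable list in which each node occurs infinitely often. We choose finite $k$-covers $E_k\subseteq D_{t_k}$ and numbers $m_0<m_1<\cdots$ by recursion. At step $k$, let
$$S_k=\{t_j\mid j\leq k\}\cup\{t_j\conc C\mid j<k,\ C\in E_j\}.$$
Choose $m_k$ so large that membership in any $C\in\bigcup_{j<k}E_j$ depends only on the first $m_k$ bits. Then choose $E_k$ such that all $C\in E_k$ satisfy
\begin{enumerate}
\item[(a)] $\varphi(s)\in C$ for all $s\in S_k$,
\item[(b)] $\varphi(t_k\conc C)\res m_k=\varphi(t_k)\res m_k$, and
\item[(c)] $t_k\conc C\notin S_k$.
\end{enumerate}
This is possible by Lemma \ref{covers}, since (b) and (c) exclude only finitely many $C\in D_{t_k}$. Let $B_s=\bigcup\{E_k\mid t_k=s\}$. This is an $\omega$-cover.

Suppose that $z\neq z'$ follow $B$. For all large $n$, there is some $k(n)$ with $t_{k(n)}=z'\res n$ and $z'(n)\in E_{k(n)}$. By (c), we have $k(n)<k(n+1)$. So by (b), $\varphi(z')$ exists and
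\begin{equation}\label{approx}
\varphi(z')\res m_{k(n)}=\varphi(z'\res n)\res m_{k(n)}.
\end{equation}
Define $l(n)$ in the same way for $z$. If $n$ is large, then $t_{l(n)}=z\res n$ is not an initial segment of $z'$, and therefore $k(j)<l(n)<k(j+1)$ for some $j$. The first inequality gives $z'\res(j+1)\in S_{l(n)}$, so $\varphi(z'\res(j+1))\in z(n)$ by (a). By the second inequality, membership in $z(n)$ depends only on the first $m_{k(j+1)}$ bits. Hence $\varphi(z')\in z(n)$ by \eqref{approx} for $j+1$. Since this holds for all large $n$, we have $\varphi(z')\notin A_z$.
\end{proof}

We now work in $L$. Let $(\varphi_\xi)_{\xi<\omega_1}$ list all labellings in the canonical order. We define systems $B^\xi$ by recursion. At stage $\xi$, let $D^\xi$ be the least system such that for every node $s$, we have $D^\xi_s\subseteq^*B^\eta_s$ for all $\eta<\xi$, and $C\mapsto\varphi_\xi(s\conc C)$ converges on $D^\xi_s$. It exists by Lemma \ref{covers}. If $(\varphi_\xi,D^\xi)$ is coherent, we call $\xi$ \emph{active} and obtain $B^\xi$ from the proof of Lemma \ref{free}, always making the least choice. Otherwise let $B^\xi=D^\xi$.

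By Lemma \ref{covers}(3), being an $\omega$-cover is arithmetical. So this is a $\Sigma_1$ recursion over $L_{\omega_1}$ without parameters. Consequently, the set
$$R=\{(\varphi_\xi,B^\xi)\mid\xi<\omega_1^L\text{ is active}\}$$
has a lightface $\Sigma^1_2$ definition that is valid in all generic extensions of $L$.

Let $\mathcal{U}_s$ consist of all $Y\subseteq\Omega_{|s|}$ with $B^\xi_s\subseteq^*Y$ for some $\xi$. This is a nonprincipal ultrafilter, since every two-valued function on $\Omega_{|s|}$ converges on some $B^\xi_s$. The conditions of our forcing $\PP$ are the pairs $(s,B)$, where the \emph{stem} $s$ is a node and $B$ is a system with $B_t\in\mathcal{U}_t$ for all $t$. Let $(s',B')\leq(s,B)$ if $s\subseteq s'$, $s'(n)\in B_{s'\res n}$ for $|s|\leq n<|s'|$, and $B'_t\subseteq B_t$ for all $t\supseteq s'$. Finitely many conditions with the same stem have a common extension, so $\PP$ is $\sigma$-centered.

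Let $G$ be $\PP$-generic over $L$, and let $z$ be the union of the stems in $G$. By density, $z$ is a branch that follows every $B^\xi$. Since the ultrafilters are nonprincipal, $z\notin L$.

\begin{lemma}\label{names}
Every real $y\in L[G]$ equals $\varphi_\xi(z)$ for some active $\xi$.
\end{lemma}

\begin{proof}
We first recall the usual proof of pure decision. Fix a sentence of the forcing language, and call $s$ \emph{good} if some condition with stem $s$ decides it. Suppose that $s\conc C$ is good for $\mathcal{U}_s$-many $C$. Then there are $Y\in\mathcal{U}_s$ and conditions $(s\conc C,B^C)$ for $C\in Y$ that all give the same decision. Take $B$ with $B_s=Y$ and $B_t=B^C_t$ for $C\in Y$ and $t\supseteq s\conc C$. Then $(s,B)$ gives this decision too, so $s$ is good. It follows that if some $s$ were not good, there would be a condition $(s,B)$ none of whose extensions has a good stem. This is impossible, so all nodes are good.

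Now let $\tau$ be a name for $y$ that is forced to be a real. Let $\varphi(s)(k)=i$ if some condition with stem $s$ forces $\tau(k)=i$. This defines a labelling $\varphi=\varphi_\xi$ in $L$. If $(s,B)$ forces $\tau(k)=i$, then $\varphi(t)(k)=i$ for the stems $t$ of all its extensions. Hence $\varphi(z)=y$, and $\varphi(s)$ is the $\mathcal{U}_s$-limit of $C\mapsto\varphi(s\conc C)$. This map converges on $D^\xi_s\in\mathcal{U}_s$, so its limit on $D^\xi_s$ is $\varphi(s)$. Thus $\xi$ is active.
\end{proof}

\begin{thm}\label{model}
The following statements hold in the $\sigma$-centered extension $L[G]$ of $L$.
\begin{enumerate}
\item A single $OTM$ program without parameters computes the nonconstructible real $z$ from every element of the conull and comeager $G_\delta$ set $A_z$.
\item Every real is $OTM$-computable without parameters from all elements of some conull and comeager Borel set.
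\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $y\in A_z$, and consider the following $\Sigma^1_2(y)$ property of a branch $z'$:
$$\exists(\varphi,B)\in R\ \ (z'\text{ follows }B\text{ and }\varphi(z')=y).$$
By Lemma \ref{names}, $z$ has this property. No $z'\neq z$ has it: since $z$ follows $B$ as well, Lemma \ref{free} would give $y\notin A_z$. By Shoenfield absoluteness, a solution and a witness to the $\Sigma^1_2$ statement exist in $L[y]$. As $OTM$s can decide $\Pi^1_1$ statements, a search through $L[y]$ finds $z$.

For the second claim, fix either meaning of small. By the first claim, $Z(0)$ fails, so $\Gen(0)$ is small by Theorem \ref{exact}. By Lemma \ref{clock}, every constructible real is then $OTM$-computable from almost all oracles. Any real $x$ is of the form $\varphi_\xi(z)$, and hence arithmetical in $z$ and a constructible real. So $x$ is $OTM$-computable from all elements of a co-small Borel set. The union of the two sets obtained for measure and category is as required.
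\end{proof}

We can now say which combinations of the two principles are possible, as asked at the end of \cite[Section 2.3]{CS1}. Recall that it makes no difference whether they are stated for positive or for co-small sets of oracles.

\begin{corollary}\label{combinations}
$Z(0)$ implies $Z_L(0)$. Each of the other three combinations of truth values is consistent, relative to $ZFC$, with $\reals\cap L$ being small.
\end{corollary}

\begin{proof}
The implication is part of Theorem \ref{cones}. Both principles hold if $\omega_1^L$ is countable. Only $Z_L(0)$ holds in the model of Theorem \ref{dual}, and neither holds in the model of Theorem \ref{model}.
\end{proof}

\section{Conclusion}

For machines without ordinal parameters, Theorems \ref{countable} and \ref{exact} characterize both forms of Sacks' theorem. The majority vote can always be carried out within the given bounds on space and time. Random oracles can only help when the tape is uncountable, and then only through oracles that are not generic over $L$.

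For $OTM$s with ordinal parameters, Theorem \ref{cones} characterizes when the nontrivial cones are small. We have not obtained an exact criterion for the weaker principle $Z_L(0)$. It holds if $\Gen(0)$ or $\reals\cap L$ is not small. Both sets are small in the models of Theorems \ref{dual} and \ref{model}, which disagree about $Z_L(0)$. So no criterion in terms of whether these two sets are small or co-small can exist.

\begin{question}
Is $Z_L(0)$ equivalent to the statement that every co-small set contains reals $y,z$ with $\reals\cap L[y]\cap L[z]\subseteq L$?
\end{question}

\begin{thebibliography}{CS2}

\bibitem[Ba]{Ba} T. Bartoszy\'nski, Additivity of measure implies additivity of category, \emph{Trans. Amer. Math. Soc.} 281 (1984), 209--213.

\bibitem[BJ]{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[Ca]{Ca} M. Carl, Almost sure OTM-realizability, arXiv:2403.10280.

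\bibitem[CS1]{CS1} M. Carl and P. Schlicht, Infinite computations with random oracles, \emph{Notre Dame J. Form. Log.} 58 (2017). Section numbers refer to arXiv:1307.0160.

\bibitem[CS2]{CS2} M. Carl and P. Schlicht, Randomness via infinite computation and effective descriptive set theory, \emph{J. Symb. Log.} 83 (2018), arXiv:1612.02982.

\bibitem[HL]{HL} J. D. Hamkins and A. Lewis, Infinite time Turing machines, \emph{J. Symb. Log.} 65 (2000), 567--604.

\bibitem[Je]{Je} R. Jensen, Definable sets of minimal degree, in: \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 122--128.

\bibitem[JS]{JS} H. Judah and S. Shelah, Forcing minimal degree of constructibility, \emph{J. Symb. Log.} 56 (1991), 769--782.

\bibitem[Ko]{Ko} P. Koepke, Turing computations on ordinals, \emph{Bull. Symb. Log.} 11 (2005), 377--397.

\bibitem[KS]{KS} P. Koepke and B. Seyfferth, Ordinal machines and admissible recursion theory, \emph{Ann. Pure Appl. Logic} 160 (2009), 310--318.

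\bibitem[LB]{LB} A. Nies (ed.), Logic Blog 2012, arXiv:1302.3686.

\bibitem[Sa]{Sa} G. E. Sacks, \emph{Degrees of Unsolvability}, Princeton University Press, 1963.

\bibitem[So]{So} S. Solecki, Filters and sequences, \emph{Fund. Math.} 163 (2000), 215--228.

\end{thebibliography}

\end{document}
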